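# A proof of the Sanders–Zhao conjecture on edge-face colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the edges and faces of every simple plane graph of maximum degree $\Delta\ge 3$ can be coloured with $\Delta+2$ colours so that adjacent or incident elements receive different colours. This was conjectured by Sanders and Zhao, and was open for $\Delta=4$ and $\Delta=5$. The proof combines the Four Colour Theorem with matching theory and a parity invariant of forced colourings.

## 1. Introduction

Graphs are finite and simple, except for dual and auxiliary graphs. An *edge-face colouring* of a plane graph $G$ colours its edges and faces so that adjacent edges differ, each edge differs from its incident faces, and distinct faces sharing an edge differ. Let $\chi_{ef}(G)$ be the least number of colours needed, and let $\Delta$ be the maximum degree of $G$.

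Mel'nikov [7] conjectured that $\chi_{ef}(G)\le\Delta+3$. This was proved by Waller [13] and by Sanders and Zhao [9], and odd cycles attain the bound. Sanders and Zhao then conjectured that
$$\chi_{ef}(G)\le \Delta+2\qquad\text{whenever }\Delta\ge3$$
(see [3, 11]). This is the edge-face counterpart of the Total Colouring Conjecture. The best previous results are as follows.

- Sanders and Zhao proved their conjecture for $\Delta=3$ [10] and $\Delta\ge7$ [11].
- Chen, Raspaud and Wang [3] proved it for $\Delta=6$.
- The stronger bound $\Delta+1$ was proved for $\Delta\ge10$ by Borodin [2], for $\Delta=9$ by Sereni and Stehlík [12], for $\Delta=8$ by Kang, Sereni and Stehlík [5], and for $\Delta=7$ by Wang, Hu, Wang and Lih [14].

For $\Delta=4$ and $\Delta=5$, the general bound $\Delta+3$ has, to our knowledge, not been improved since 1997. We settle both cases.

**Theorem 1.** *Every plane graph of maximum degree at most $4$ has an edge-face $6$-colouring. Every plane graph of maximum degree at most $5$ has an edge-face $7$-colouring.*

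Together with [3, 10, 11], this proves the conjecture.

**Corollary.** *Every plane graph with $\Delta\ge3$ satisfies $\chi_{ef}\le\Delta+2$. Odd cycles are the only connected plane graphs that attain Mel'nikov's bound.*

We deduce Theorem 1 from a statement in which some edges need no colour, although the faces they separate must still differ. For a spanning subgraph $R$ of $G$, a *colouring of $(G,R)$* colours the faces of $G$ and the edges of $R$ subject to the rules above.

**Theorem 2.** *If $G$ is a plane graph with $\Delta(G)\le5$ and $R$ is a spanning subgraph with $\Delta(R)\le4$, then $(G,R)$ has a $6$-colouring.*

**Method.** We start from the idea used in [9, 13]. Colour the faces with $1,2,3,4$ by the Four Colour Theorem [1, 8]. Each edge then has two of these colours available, and the other colours can be spent on matchings.

The difficulty is that two matchings need not reduce $R$ to paths and cycles. Where the first matching fails, we give its colour to a triangular face. Where the second fails, we modify the dual graph before colouring it, so that a certain cycle cannot carry a closed chain of forced colours.

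This last step is inspired by Zhu's use of near-perfect matchings and forced chains to extend vertex colourings of subcubic graphs to total colourings [15]. The recolouring of triangle edges in Section 3 is of the kind used in [5].

## 2. Tools

Write $\delta_J(X)$ for the set of edges of a graph $J$ with exactly one end in $X$. If a connected plane graph has $n\ge3$ vertices, $m$ edges and $\tau$ triangular faces, Euler's formula gives $2m\ge 3\tau+4(m-n+2-\tau)$. Hence
$$\tau\ge 2m-4n+8. \tag{1}$$

A graph is *factor-critical* if deleting any vertex leaves a graph with a perfect matching. Such a graph is connected, bridgeless and of odd order. We use the theorems of Hall and Tutte [4] and the following result [6].

**Gallai–Edmonds theorem.** *Let $A$ be the set of vertices of $J$ missed by some maximum matching, and let $S$ be the set of vertices outside $A$ with a neighbour in $A$. The components of $J[A]$ are factor-critical. Every maximum matching consists of a matching of $S$ into distinct components of $J[A]$, a matching in each component covering all but one of its vertices, and a perfect matching of $J-A-S$.*

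**Lemma 3.** *Let $\Delta(J)\le k$. There are a matching $M$ and a family of vertex-disjoint induced factor-critical subgraphs $D$ such that:*

- *every vertex of each $D$ has degree $k$ in $J$ and is missed by $M$;*
- *fewer than $k$ edges of $J$ leave each $D$;*
- *$M$ covers all other vertices of degree $k$.*

*Proof.* Consider the bipartite graph between $S$ and the components of $J[A]$. By Hall's theorem, the components sending at least $k$ edges to $S$ can be matched into $S$. Enlarge this matching along augmenting paths to a maximum one. It then covers $S$ and still covers those components.

Add a perfect matching of $J-A-S$, and match the remaining vertices within each matched component. In an unmatched component having a vertex of degree less than $k$, match all its other vertices. The components left over form the required family. ∎

**Lemma 4.** *Suppose each edge has a list of two colours.*

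*(a) Two edges with different lists can receive distinct colours, both avoiding any one prescribed colour.*

*(b) Let $Z$ be a cycle and $e$ an edge meeting $Z$ only in the vertex $y$. Suppose that the three lists at $y$ are not all equal, and that $Z$ is not an odd cycle with all lists equal. Then $Z+e$ has a proper edge colouring from the lists.*

*Proof.* For (a), removing the prescribed colour leaves two nonempty lists whose union has at least two colours.

For (b), suppose first that all lists on $Z$ are equal. Colour the even cycle $Z$ alternately and give $e$ a colour outside that list.

Otherwise the list changes at two or more vertices of $Z$, so it changes at some $v\ne y$. Orient $Z$ so that the edge leaving $y$ has a list different from that of $e$. Give the edge leaving $v$ a colour outside the list of the edge entering $v$. Continue greedily around $Z$, using (a) at $y$ to colour $e$ as well. ∎

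## 3. Theorem 2 implies Theorem 1

For maximum degree at most $4$, take $R=G$. For the second assertion, let $G$ be a plane graph with $\Delta(G)\le5$, with no edge-face $7$-colouring, and with fewest vertices. It is connected, since colourings of separate parts can be permuted to agree on their common face.

**Lemma 5.** *No vertex of degree $5$ in $G$ lies on four triangular faces.*

*Proof.* Suppose $u$ has neighbours $v_1,\dots,v_5$ and $uv_iv_{i+1}$ is a face for $1\le i\le4$. Let $f$ be the fifth face at $u$. Colour $G-u$, and give $f$ the colour of the face that contained $u$. The four triangles can be coloured last, since each has at most six constraints. It remains to colour the edges $uv_i$.

At least three colours are absent from the edges at each $v_i$. Choose sets $X_i$ of such colours with
$$|X_1|=|X_5|=2,\qquad |X_2|=|X_3|=|X_4|=3,$$
where $X_1$ and $X_5$ avoid the colour of $f$. We need distinct representatives for these sets.

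Let $\rho_i$ be the current colour of $v_iv_{i+1}$, so $\rho_i\notin X_i\cup X_{i+1}$. If $|X_i\cap X_{i+1}|\ge2$, some common colour $x$ differs from the colour of the coloured face at $v_iv_{i+1}$. We can then perform *swap $i$*: recolour this edge with $x$, and replace $x$ by the edge's old colour in both sets. The colours $\rho_1,\rho_4$ differ from that of $f$ initially and after every swap, so the conditions on the sets are preserved.

Perform swaps so that $U=\bigcup_i X_i$ is as large as possible. We claim that $|U|\ge5$.

If $|U|=3$, swap 2 enlarges $U$. Suppose $|U|=4$. Swaps 2 and 3 are available, say with colours $x$ and $x'$. The colours $\rho_2,\rho_3$ are distinct and outside $X_3$, so by symmetry we may assume $\rho_2\notin U$. Maximality gives $x\notin X_1\cup X_4\cup X_5$. Thus $X_4=U\setminus\{x\}$ and $X_3\cup X_4=U$, whence $\rho_3\notin U$. Maximality now gives $x'\notin X_1\cup X_2\cup X_5$. Therefore
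$$X_1=X_5=U\setminus\{x,x'\}\subset X_2=U\setminus\{x'\}.$$
Swap 1 is available, and the colour it removes survives in $X_5$. If $\rho_1\notin U$, this swap enlarges $U$. Otherwise $\rho_1=x'$, and swap 3 followed by swap 1 enlarges $U$. This proves the claim.

Hall's condition can now fail only if four of the sets lie in a set $B$ of size three. The remaining set $X_j$ then has at least two colours outside $B$. By symmetry assume $j\ge3$, so that $X_1\subset X_2=B$.

Perform swap 1 and represent $X_1$ by its new colour, which is outside $B$. Represent $X_j$ by a different colour outside $B$. Each of the other three sets contains two colours of $B$, and one of them equals $B$. They can be represented greedily. Thus $G$ is colourable, a contradiction. ∎

Apply Lemma 3 to $G$ with $k=5$. Suppose it produces a subgraph $D$, of order $n$. Then $n\ge3$ is odd, so one or three edges leave $D$. By (1), $D$ has at least $n+5$ triangular faces. At most three of these contain an edge leaving $D$. Since $G$ is connected, the others are faces of $G$. So at least $n+2$ triangular faces of $G$ have all their vertices in $D$. Some vertex of $D$ lies on four of them, contrary to Lemma 5.

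Hence a matching $M$ covers all vertices of degree $5$. Apply Theorem 2 to $(G,G-M)$ and give $M$ a seventh colour. This contradiction proves Theorem 1, given Theorem 2.

## 4. Proof of Theorem 2

Let $(G,R)$ be a counterexample minimising $|V(G)|+|E(G)|+|E(R)|$.

### 4.1. Reductions

**Lemma 6.**

*(a) $G$ is $2$-connected and is not a cycle.*

*(b) $G$ has no $2$-edge-cut with at least two vertices on each side.*

*(c) Let $T$ be a triangle of $R$ and $\Omega$ one of its two open sides. If $\Omega$ contains no edge of $R$ incident with a vertex of $T$, then $\Omega$ is a face of $G$.*

*Proof.* (a) Cycles and graphs with at most two vertices are colourable. Suppose $G$ is disconnected or has a cut vertex. Then $G$ is the union of two smaller graphs $G_1,G_2$ that share at most one vertex $v$, each drawn in a single face of the other. These two faces correspond to one face $f$ of $G$. Colour both parts so that they agree on $f$.

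If $v$ exists, one part, say $G_2$, has at most two edges at $v$. They are incident with $f$, so none has its colour. At most four edges of $R$ meet $v$. We can therefore permute the other five colours in $G_2$ to remove all conflicts at $v$.

(b) The two edges of such a cut are disjoint by (a). Contracting either side to a vertex gives a smaller simple plane graph. In a colouring of either contracted graph, the two faces at the cut and the cut edges belonging to $R$ have pairwise distinct colours. After a permutation, the two colourings agree on these elements and can be combined.

(c) Suppose not. Delete everything in $\Omega$ and colour the remaining pair. Separately colour the graph formed by $T$ and everything in $\Omega$, with the edges of $T$ removed from $R$. Both pairs are smaller than $(G,R)$.

For $e\in E(T)$, let $f_e$ be the face of $G$ in $\Omega$ incident with $e$. We only need to permute the second colouring so that each $f_e$ avoids two colours: that of $e$ and that of the face across $e$. If two or three of the $f_e$ have the same colour, map it to the colour of $\Omega$ in the first colouring. Treat the remaining $f_e$ greedily. Each must avoid its two forbidden colours and at most two earlier choices. ∎

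### 4.2. The sixth colour

Apply Lemma 3 to $R$ with $k=4$.

**Lemma 7.** *Each resulting subgraph $D$ contains a triangle $T=uvw$ bounding a face of $G$, such that $D-u$ has a perfect matching avoiding $vw$, and $u$ has a neighbour in $D$ other than $v,w$.*

*Proof.* Choose a minimal nonempty set $Y\subseteq V(D)$ with $|\delta_R(Y)|\le2$. Then $R[Y]$ is connected and has at least $2|Y|-1$ edges. By (1), it has at least six triangular faces. Choose one containing no edge of $\delta_R(Y)$, and let $T$ be its boundary. By Lemma 6(c), this is a face of $G$.

No vertex of $Y$ meets two edges of $\delta_R(Y)$, since removing it would contradict minimality. Thus each vertex of $T$ has a third neighbour in $D$.

Suppose no choice of $u\in V(T)$ gives the required matching. Since $D$ is factor-critical, $D-V(T)$ has a perfect matching. This matching is maximum in $D-E(T)$, because an augmenting path would give the required matching. Every vertex $x$ is missed by a maximum matching of $D-E(T)$: take a perfect matching of $D-x$ and discard its edge in $T$, if any. By Gallai–Edmonds, the three vertices of $T$ lie in different components of $D-E(T)$.

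These components divide $Y$ into three nonempty parts. One part meets no edge of $\delta_R(Y)$, so only two edges of $R$ leave it. This contradicts the minimality of $Y$. ∎

Fix one such triangle in each $D$. Call it *special*, and call $u$ its *apex*. Add the matchings from Lemma 7 to the matching from Lemma 3, obtaining $M_6$. The special faces are vertex-disjoint and have no boundary edge in $M_6$. They and $M_6$ will receive colour $6$.

Let $R'$ be obtained from $R$ by deleting $M_6$ and the edges of the special triangles. Then $\Delta(R')\le3$. At a special triangle $uvw$, the apex $u$ has two edges $a,b$ in $R'$, the vertex $v$ has one edge $c$, and $w$ has one edge $d$. These four edges are distinct because $G$ is simple.

### 4.3. The fifth colour

Apply Lemma 3 to $R'$ with $k=3$. Call the matching $M_5$ and the resulting subgraphs *pieces*. The edges of $M_5$ will receive colour $5$. Pieces are disjoint from special triangles, by their degrees in $R'$.

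By parity, exactly one edge of $R'$ leaves a piece $D$. Call this edge the *stem*, and its end $r$ in $D$ the *root*. Being connected, bridgeless and subcubic, $D$ is $2$-connected. Parity also gives
$$|\delta_{R'}(K)|\ge3\qquad\text{for every }K\subsetneq V(D)\text{ of odd size}. \tag{2}$$

**Lemma 8.** *Each piece $D$ has a vertex $t$, a perfect matching $N$ of $D-t$, a cycle $C$ of $D-N$ through $t$, and a vertex $q\in V(C)\setminus\{t\}$ with the following property.*

*Consider the side of $C$ containing the edge of $N$ at $q$. Let $h,h'$ be the faces of $G$ on that side of the two edges of $C$ at $q$. Then $h,h'$ lie in different faces of $D$, and $q$ is their only common vertex.*

*Proof.* **Choosing $q$.** Let $Q$ be a minimal nonempty subset of $V(D)\setminus\{r\}$ with $|\delta_D(Q)|=2$. Such a set exists, since $V(D)\setminus\{r\}$ has two leaving edges. The graph $D[Q]$ is connected and has even order.

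No edge of $D[Q]$ lies in a $2$-edge-cut of $D$. Indeed, suppose $\delta_D(X)$ were such a cut, with $r\notin X$. Then
$$|\delta_D(X\cap Q)|\le|\delta_D(X)|+|\delta_D(Q)|-|\delta_D(X\cup Q)|\le2,$$
contrary to minimality.

The set $Q$ has at least two vertices and avoids both ends of the stem. By Lemma 6(a,b), there is a path from $Q$ to $V(D)\setminus Q$ in $G-\delta_D(Q)$. Let $\Pi$ be a shortest one, and let $q$ be its end in $Q$. No edge or internal vertex of $\Pi$ belongs to $D$. Its first edge lies in an angle between two edges of $D$ at $q$. Let $e$ be the third edge of $D$ at $q$.

**Choosing $C$.** Both $D[Q]-e$ and $D-r-Q$ have even order and have perfect matchings. Otherwise Tutte's theorem gives a set of $s$ vertices whose deletion from one of these graphs leaves at least $s+2$ odd components. Counting the edges of $R'$ leaving these components and using (2) gives $3(s+2)\le3s+4$, a contradiction. Here the term $4$ allows for $\delta_D(Q)$ together with, respectively, the two ends of $e$ or the two edges of $D$ at $r$.

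Let $N_0$ be the union of these two matchings. Then $D-N_0$ is $2$-regular. Let $C$ be its cycle through $q$, and let $qq'\in N_0$. We have $q'\in Q$ and $qq'\ne e$. In particular, $\Pi$ leaves $q$ on the same side of $C$ as $qq'$.

**The faces $h,h'$.** They lie in the two distinct faces of $D$ incident with $qq'$. Those faces of $D$ share no other edge, since $qq'$ is in no $2$-edge-cut. As $D$ is subcubic, they share no vertex other than $q,q'$.

Suppose both $h$ and $h'$ were incident with $q'$. There would be a simple closed curve through $h$ and $h'$ meeting $G$ only at $q,q'$. One side contains the two edges of $C$ at $q$. The other contains $qq'$ and $\Pi-q$, and hence a vertex of $D$ other than $q,q'$. This makes $q'$ a cut vertex of $D$, a contradiction.

**Choosing $t$.** The matching $N_0\setminus\{qq'\}$ misses only $r$ in $J=D-q-q'$. Take the Gallai–Edmonds sets $A,S$ of $J$. Then $J[A]$ has $|S|+1$ components, and $A$ consists of the ends of even $N_0$-alternating paths from $r$ in $J$.

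Suppose $A\cap V(C)=\emptyset$. An edge of $R'$ leaving $A$ is then the stem, or ends in $S$, or is one of the two edges at $q'$ other than $qq'$. By (2),
$$3(|S|+1)\le|\delta_{R'}(A)|\le1+3|S|+2.$$
Equality holds, so $qq'$ is the only edge of $D$ leaving $A\cup S\cup\{q'\}$. This is impossible because $D$ is bridgeless.

Thus $J$ has an alternating path from $r$ to $C$. Stop it at its first vertex $t$ on $C$, so $t\ne q$. If the path is nontrivial, its last edge is not in $C$ and therefore belongs to $N_0$. Switching $N_0$ along the path gives a perfect matching $N$ of $D-t$ that contains $qq'$ and avoids $E(C)$. ∎

Fix these choices for every piece. By its degrees, $D-N$ consists of $C$, a path $P$ from $r$ to $t$ meeting $C$ only at $t$, and possibly other disjoint cycles. The path $P$ is trivial if $r=t$.

Let $H$ be obtained from $R'$ by deleting $M_5$ and the edges of all pieces. Then $\Delta(H)\le2$, and $H$ contains all stems.

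### 4.4. Choosing the face colouring

We first define *links* between edges of $H$. These record the pairs whose colours will be constrained.

- Two edges of $H$ with a common end have a *vertex link*.
- At a special triangle, if $c,d\in E(H)$, they have a *triangle link*. If exactly one of $a,b$ and exactly one of $c,d$ lie in $H$, those two edges have a triangle link.

Each end of an edge accounts for at most one link. The links therefore arrange $E(H)$ into paths and cycles, possibly including cycles of length two. Orient each of these consistently.

Since $G$ is $2$-connected, the faces around any vertex $v$ are distinct and form a facial cycle of the dual. We add noncrossing chords inside these cycles, to force the joined faces to receive different colours.

Suppose $v$ has degree at least three in $G$. To *separate* two edges at $v$, traverse one into $v$ and the other out of $v$. Let their left and right faces be $f,g$ and $f',g'$, respectively. Add the chord $ff'$ if $f\ne f'$, and the chord $gg'$ if $g\ne g'$. If both are added, also add $fg'$. These chords do not cross. In any proper colouring, the two edges then have different unordered pairs of face colours.

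Make the following modifications to the dual.

1. At each vertex of degree at least three in $G$ that has two edges in $H$ and is not an apex, separate those edges.

2. At each special triangle, join its three neighbouring faces pairwise, using one chord at each of $u,v,w$. If $a,b\in E(H)$, consider the edge towards which their link is directed. Since $u$ has degree at least four, this edge has a face other than the faces across $uv$ and $uw$. Join that face to both of them by chords at $u$.

3. In each piece, at every vertex of $P$ other than $t$, separate the edge of $N$ from the edge of $P$ leading towards $t$. At every vertex other than $q$ on a cycle of $D-N$, separate the two cycle edges.

4. At $q$, choose one of two operations. Either separate the two edges of $C$, or *merge* $h,h'$ by adding a chord between them and contracting it. When merging, also join the two corresponding faces on the other side of $C$, if they are distinct.

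To make the choice in step 4, call a side of $C$ *constant* at a vertex if the faces on that side of its two cycle edges coincide or have been merged. Call the vertex *reversing* if the number of constant sides is zero or two. Merging at $q$ changes whether $q$ is reversing. By Lemma 8, it affects no other vertex. We can therefore choose so that
$$C\text{ has an odd number of reversing vertices}. \tag{3}$$

We check that merges in different pieces do not interfere. Suppose two distinct faces become identified, and take a shortest chain of merges between them. If the chain uses the merge of a piece $D$, its ends lie in different faces of $D$, because every other merge takes place within a single face of $D$. Any common vertex of the two faces must then belong to $D$. Pieces are disjoint, so if there is a common vertex, the chain consists of one merge. By Lemma 8, the faces are $h,h'$ and their only common vertex is $q$.

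Thus (3) holds for all pieces simultaneously, and the modified dual has no loops. It is planar, so it has a proper colouring with $1,2,3,4$. Give the faces of $G$ these colours, and then recolour the special faces with $6$.

For $e\in E(R')$, let $L(e)$ consist of the two colours in $\{1,2,3,4\}$ not used on its incident faces. Separated edges have different lists.

### 4.5. Colouring $H$ and the special triangles

Consider a special triangle. Name the four face colours, for this triangle only, so that the faces across $uv,uw,vw$ have colours $1,2,3$. Suppose $a,b,c,d$ receive colours $\bar a,\bar b,\bar c,\bar d$ from $\{1,\dots,5\}$, with $\bar a\ne\bar b$.

**Lemma 9.** *The edges of the triangle can be coloured from $\{1,\dots,5\}$ unless one of the following holds:*

- **(F1)** $(\bar c,\bar d)=(2,1)$;
- **(F2)** $\{\bar a,\bar b\}=\{3,4\}$;
- **(F3)** $\{\bar a,\bar b\}=\{3,5\}$ and $(\bar c,\bar d)\in\{(2,5),(5,1)\}$.

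*Proof.* Put $B=\{1,\dots,5\}\setminus\{\bar a,\bar b\}$. The available sets for $uv,uw,vw$ are
$$B\setminus\{1,\bar c\},\qquad B\setminus\{2,\bar d\},\qquad \{1,\dots,5\}\setminus\{3,\bar c,\bar d\}.$$
They have sizes at least $1,1,2$. If the first two are the same singleton, then (F1) holds.

The only other possible failure of Hall's condition is that the union of all three has size two. Then $3,\bar c,\bar d$ are distinct, and none lies in either of the first two sets. Hence
$$3\in\{\bar a,\bar b\},\qquad \bar c\in\{2,\bar a,\bar b\},\qquad \bar d\in\{1,\bar a,\bar b\}.$$
Unless (F1) holds, either $\bar c=2$ and $\{\bar a,\bar b\}=\{3,\bar d\}$ with $\bar d\in\{4,5\}$, or $\bar d=1$ and $\{\bar a,\bar b\}=\{3,\bar c\}$ with $\bar c\in\{4,5\}$. These give (F2) or (F3). ∎

Each of $a,b,c,d$ lies in $H$ or $M_5$. So we can exclude (F1)–(F3) by constraints on links. Every vertex link requires distinct colours, and a vertex link at an apex also forbids the pair $\{3,4\}$. A triangle link forbids the single ordered pair that would give (F1) or (F3).

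Call a link directed from $e$ to $e'$ *loose* if some colour in $L(e')$ is compatible with both colours in $L(e)$. Triangle links are loose. So are the links separated in step 1, since their lists differ.

For every link from $e$ to $e'$, each colour in $L(e)$ is compatible with some colour in $L(e')$. This needs checking only at an apex. There step 2 ensures that the faces of $e'$ are not coloured $1$ and $2$, so $L(e')$ meets $\{1,2\}$. If $e$ has colour $3$ or $4$, use such a colour on $e'$. Otherwise any colour different from that of $e$ works.

Every cycle of links contains a loose link. To see this, suppose it has no triangle link, so that it is a cycle of $G$. If it contains an apex, Lemma 7 shows that one of the apex's neighbours on the cycle is a non-apex vertex of degree at least four. If it contains no apex, it has a vertex of degree at least three by Lemma 6(a). In both cases step 1 supplies a loose link.

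We can now colour every path of links greedily. On a cycle, choose a loose link from $e$ to $e'$, give $e'$ a colour compatible with all of $L(e)$, and continue greedily. This colours $H$ from its lists. Lemma 9 then colours the edges of the special triangles.

### 4.6. Colouring the pieces

Fix a piece $D$. Its stem has a colour in $\{1,2,3,4\}$, and $M_5$ misses $D$. It suffices to colour each edge $e$ of $D$ from $L(e)\cup\{5\}$, properly and compatibly with the stem.

First colour $P$ from $r$ towards $t$. At each vertex other than $t$, apply Lemma 4(a) to the next edge of $P$ and the edge of $N$, avoiding the colour of the incoming edge. Use the colour chosen for the path edge, and keep the colour chosen for the matching edge *in reserve*.

Let $x$ be the colour of the edge entering $t$, which is the stem if $t=r$. List the edges of $C$ as $e_1,\dots,e_k$, starting and ending at $t$. By step 3, $L(e_1)\ne L(e_k)$. On every other cycle of $D-N$, consecutive lists differ, so these cycles can be coloured greedily as above.

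**Case 1: $x\in L(e_1)\cap L(e_k)$.**

Give $N$ colour $5$. It remains to colour $C$, avoiding $x$ on $e_1$ and $e_k$. Give $e_1$ its list colour other than $x$. This colour is not in $L(e_k)$. Continue greedily, and call a step *forced* if the colour of one edge belongs to the list of the next.

If the step from some $e_i$ to $e_{i+1}$ is not forced, give $e_k$ its colour other than $x$ and colour backwards to $e_{i+1}$. We are also done if all steps are forced and $e_k$ avoids $x$. In the remaining situation $e_k$ has colour $x$, so every step around $C$, including the step from $e_k$ to $e_1$, is forced. We show that this is impossible.

To each directed edge of $C$ associate the permutation
$$(\text{left face colour},\ \text{right face colour},\ \text{edge colour},\ \text{unused list colour})$$
of $1,2,3,4$. Consider a forced step, and rename the colours so that the first edge has permutation $(1,2,3,4)$. The next edge has $3$ as its unused list colour. Our chords force the face colour to change on every nonconstant side. If neither side is constant, separation also prevents the two face colours from simply exchanging places. The possibilities are therefore:

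| Constant sides | Next permutation | Sign |
|---|---|---|
| two | $(1,2,4,3)$ | $-$ |
| one | $(1,4,2,3)$ or $(4,2,1,3)$ | $+$ |
| none | $(2,4,1,3)$ or $(4,1,2,3)$ | $-$ |

The sign changes exactly at the reversing vertices. It must change an even number of times around $C$, contradicting (3).

**Case 2: $x\notin L(e_1)\cap L(e_k)$.**

Reversing the direction of $C$ if necessary, assume $x\notin L(e_1)$. Write $e_k=tz$, and let $zy\in N$. Replace $zy$ by $tz$ in the matching. Let $W$ be the path $C-e_k$, directed from $t$ to $z$. If $y\in V(C)$, let $z'$ be its successor on $W$. Since $G$ is simple, $z'\ne z$.

If $y\in V(C)$ and $q\in\{y,z'\}$, make a second exchange. Let $z'y'\in N$, and replace $z'y'$ by $yz'$ in the matching. Replace $W$ by the path that follows $W$ from $t$ to $y$, takes the edge $yz$, and follows the old path backwards to $z'$. In this situation put $(z^*,y^*)=(z',y')$. Otherwise put $(z^*,y^*)=(z,y)$.

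Give the resulting matching colour $5$. The uncoloured edges are those of $W$, the edge $z^*y^*$, and the cycles of $D-N$ other than $C$. The path $W$ has vertex set $V(C)$, starts with $e_1$ and ends at $z^*$. Also $y^*\notin\{t,q\}$. There are three possibilities.

- If $y^*$ lies on $P$, give $z^*y^*$ the colour reserved for it.

- If $y^*$ lies on a cycle $Z\ne C$ of $D-N$, colour $Z+z^*y^*$ by Lemma 4(b).

- If $y^*$ lies on $W$, let $Z$ consist of $z^*y^*$ and the segment of $W$ from $y^*$ to $z^*$. Use Lemma 4(b) to colour $Z$ together with the edge of $W$ entering $y^*$.

We check the hypotheses of Lemma 4(b) in the third possibility. The three lists at $y^*$ are not all equal, because $y^*\ne q$ and its two edges in $C$ were separated.

If there was only one exchange, then $z'\ne q$ is an internal vertex of the segment, and its two edges on $Z$ have different lists.

If there were two exchanges, then $q\in\{y,z^*\}$. At any internal vertex of the segment other than $y,z$, the two edges on $Z$ are therefore separated edges of $C$, and have different lists. If there is no such vertex, the internal vertices are exactly $y$ and $z$: there is at least one, these two are consecutive on $W$, and neither is an end of the segment. Then $Z$ has length four. Thus $Z$ is never an odd cycle with all lists equal.

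In all three possibilities, colour the rest of $W$ greedily backwards towards $t$. There is no conflict at $t$, since $x\notin L(e_1)$. Finally colour the remaining cycles.

Every piece has now been coloured, which gives a $6$-colouring of $(G,R)$. This contradiction proves Theorem 2, and hence Theorem 1. ∎

## 5. What remains

Stars require $\Delta+1$ colours. For each $\Delta\in\{4,5,6\}$, the largest edge-face chromatic number of a simple plane graph of maximum degree $\Delta$ is therefore $\Delta+1$ or $\Delta+2$. We do not decide between these two values.
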